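\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\lol}{\multimap}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\Sep}{\V\text{-}\mathsf{Cat}_{\mathsf{sep}}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\Ta}{T^{\mathsf{a}}}
\newcommand{\wait}{\mathtt{wait}}
\newcommand{\dis}{\mathtt{dis}}
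\newcommand{\seq}[2]{#1\ \mathtt{to}\ {\ast}.\ #2}
\newcommand{\pmt}[3]{\mathtt{pm}\ #1\ \mathtt{to}\ #2.\ #3}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\yo}{\mathsf{y}}

\title{Completeness of $\V$-Equational $\lambda$-Calculus\\
for Arbitrary Quantales and for Generalised Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equations labelled by elements of a quantale $\V$ give a common format for
inequational and metric reasoning about programs. Dahlqvist and Neves proved
that their $\V$-equational system for linear $\lambda$-calculus is complete for
the class of all suitably enriched autonomous categories, provided that $\V$ is
commutative, integral and continuous. We first remove all three hypotheses, and
show that well-pointed models suffice.

Our main result replaces the class of all models by a single model in the
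category of \emph{generalised metric spaces itself}, for instance in metric
spaces or in posets. For commutative $\V$ and any algebraic theory, this model
validates exactly the derivable $\V$-equations at all unit-free higher-order
types. If $\V$ is also integral, adding discarding gives completeness at
\emph{all} types.

We derive an exact formula for the distance between higher-order programs. We
also show that no effective system, even with an Archimedean rule, is complete
for metric spaces and arbitrary theories.
\end{abstract}

\section{Introduction}

A deductive system for program distances produces bounds, and one would like to
know whether the best derivable bound is the true one. Take the metric theory of
wait calls from~\cite{DN22}, with operations $\wait_n:X\to X$ and axioms
\begin{equation}\label{eq:wait}
\wait_0(x)=_0x\qquad
\wait_n(\wait_m(x))=_0\wait_{n+m}(x)\qquad
\wait_n(x)=_{|m-n|}\wait_m(x).
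\end{equation}
Here $v=_\epsilon w$ says that $v$ and $w$ are within distance $\epsilon$. From
these axioms one derives
\begin{equation}\label{eq:two}
\lambda f.\,\lambda x.\,\wait_1(f\,x)\ =_2\ \lambda f.\,\lambda x.\,f\,(\wait_1(x)).
\end{equation}

Dahlqvist and Neves~\cite{DN22} treat such equations with labels in any
commutative, integral and continuous quantale $\V$. They show that an
underivable equation fails in some autonomous (i.e.\ symmetric monoidal closed)
category enriched over $\V$-categories. That category is built from the syntax.
Their theorem thus leaves open whether the equation fails in the intended
semantics, where types are metric spaces and $\tA\lol\tB$ consists of all
non-expansive maps.

\medskip\noindent\textbf{Contributions.}
We strengthen the theorem of~\cite{DN22} in two directions. The first concerns
its hypotheses. Soundness, completeness and the internal language theorem hold
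for \emph{every unital quantale}, and completeness needs only well-pointed
models (Theorems~\ref{thm:general} and~\ref{thm:internal}). Under the hypotheses
of~\cite{DN22} our system has the same theorems as theirs.

The second direction, which is the main one, concerns the conclusion. Let $\V$
be commutative and let the theory be \emph{algebraic}, meaning that its
operations and axioms are first-order. All the example theories of~\cite{DN22}
are of this kind. We build one model in the category $\Sep$ of separated
$\V$-categories in which the distance between any two terms of a unit-free
judgement is exactly their derivable distance. For integral $\V$ the unit of
$\Sep$ is terminal, and we show that this is the only fact that the system
misses: its affine extension is complete for the model at all types
(Theorem~\ref{thm:main}). Instances include metric spaces ($\Met$), ultrametric
spaces and posets ($\Pos$). For judgements built with $\lol$ alone, operations
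of arbitrary order can be allowed (Theorem~\ref{thm:higher}).

One might hope for completeness in $\Met$ for all theories. This fails as soon
as an axiom has a variable of type $X\lol X$, and it cannot be restored by
adding effective rules (Theorem~\ref{thm:noax}).

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:back} fixes the calculus and states the two results about it
that we import. Section~\ref{sec:general} treats arbitrary quantales, and
Section~\ref{sec:main} proves completeness for generalised metric spaces.
Section~\ref{sec:examples} gives examples and counterexamples, and
Section~\ref{sec:concl} lists what remains open. Three auxiliary lemmata are
proved in the appendix.

\medskip\noindent\textbf{Related work.}
The results of~\cite{DN22} have been extended to affine~\cite{DN23} and
graded~\cite{DN23b} calculi. The most recent development is due to Neves and
Salgado~\cite{NS26}. They add additive disjunction, which we do not treat, and
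prove approximate completeness without the Archimedean rule. Their completeness
results assume a commutative continuous quantale and refer to a class of
enriched categories. They also construct presheaf models, whose ambient category
varies with the category being embedded. An infinitary join rule like ours is
used by Lobbia et al.~\cite{LRSZ} for string diagrams over commutative integral
quantales.

Completeness for algebras carried by metric spaces is a basic theorem of
first-order quantitative algebra~\cite{MPP16}. Dal Lago et al.~\cite{DHLP} study
its extension to non-linear $\lambda$-calculi, using a class of quantitative
$\lambda$-algebras. For a linear calculus interpreted over the reals, Dal Lago,
Hoshino and Pistone~\cite{DHP} place the denotational metric between the
observational and the equational one. Theorem~\ref{thm:main} shows that a
suitable choice of ground spaces makes the denotational and equational metrics
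coincide.

The qualitative ancestors of our main result are Friedman's completeness theorem
for the full type hierarchy over sets~\cite{Fr75} and Soloviev's theorem on
vector spaces and free autonomous categories~\cite{So97}. Our proofs use
Lambek's cut elimination~\cite{La69}, Kelly--Mac~Lane coherence~\cite{KM71}, Day
convolution~\cite{Day70}, monoidal indeterminates~\cite{HT12}, and pairs of maps
in the style of normalisation by evaluation~\cite{BS91}.

\section{Linear $\lambda$-calculus and coherence}\label{sec:back}

We use the calculus of~\cite{DN22}. Types are generated from a set of ground
types $X,Y,\dots$ by $\tI$, $\otimes$ and $\lol$. Given operation symbols
$f:\tA_1,\dots,\tA_n\to\tA$, the terms are
\[
x\mid f(v_1,\dots,v_n)\mid\ast\mid\seq{v}{w}\mid v\otimes w\mid
\pmt{v}{x\otimes y}{w}\mid\lambda x.\,v\mid v\,w .
\]
In a judgement $\Gamma\rhd v:\tA$ every variable is used exactly once. The
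\emph{$\beta\eta$-equations} are
\begin{align*}
(\lambda x.\,v)\,w&=v[w/x] & \lambda x.\,v\,x&=v\\
\seq{\ast}{v}&=v & \seq{v}{u[\ast/z]}&=u[v/z]\\
\pmt{v\otimes w}{x\otimes y}{u}&=u[v/x,w/y] &
\pmt{v}{x\otimes y}{u[x\otimes y/z]}&=u[v/z]
\end{align*}
together with the commuting conversion $u[\seq{v}{w}/z]=\seq{v}{u[w/z]}$ and its
analogue for $\mathtt{pm}$. We write $\check v$ for the term obtained from $v$
by packing its context into one variable, using the eliminators of $\otimes$ and
$\tI$.

\begin{theorem}[{\cite[Section 2]{DN22}}]\label{thm:classical}
In every autonomous category the $\beta\eta$-equations are sound and, up to
structural isomorphisms, $\sem{v[w/x]}=\sem{v}\cdot(\mathrm{id}\otimes\sem{w})$.
Conversely, take a congruence that contains these equations and is closed under
exchange and substitution. Then types and classes of one-variable terms form an
autonomous category, in which each term $v$ denotes the class of $\check v$.
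\end{theorem}

A term is \emph{pure} if it has no operation symbols. A type is \emph{constant}
if it contains no ground type. It is \emph{proper} if it has no subformula
$\tA\lol\tB$ with $\tB$ constant and $\tA$ not constant.

\begin{theorem}[Coherence~\cite{KM71}]\label{thm:km}
Suppose that the types in $\Gamma,\tA$ are proper and that each ground type
occurs in $\Gamma,\tA$ at most twice. Then any two pure terms
$\Gamma\rhd v,w:\tA$ are $\beta\eta$-equal.
\end{theorem}

Kelly and Mac~Lane state that allowable natural transformations between proper
shapes are equal when they have the same graph. The condition on occurrences
leaves only one possible graph. See~\cite{Mi77} for the translation into terms.

We take all theories and categories to be small, enlarging the universe when
necessary. The condition of being \emph{varietal} in~\cite{DN22} only says that
the hom-sets of the term model stay in the original universe.

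\section{From continuous to arbitrary quantales}\label{sec:general}

\subsection{The deductive system}

Let $\V$ be a unital quantale, i.e.\ a complete lattice with a monoid structure
$(\otimes,k)$ that preserves joins in each argument. We exclude the one-element
quantale, so $k\neq\bot$. Fix a submonoid $B\subseteq\V$ of \emph{labels}.

\begin{definition}
A \emph{theory} $T$ consists of ground types, operation symbols and axioms
$\Gamma\rhd v=_qw:\tA$ with $q\in B$. We write $v=w$ for the pair $v=_kw$,
$w=_kv$. The \emph{theorems} of $T$ are generated from the axioms and the
$\beta\eta$-equations by permutation of contexts and the rules
\[
\frac{}{v=_kv}\,\textbf{(refl)}\qquad
\frac{v=_qw\quad w=_ru}{v=_{q\otimes r}u}\,\textbf{(trans)}\qquad
\frac{\forall r\in S.\ v=_rw\qquad q\le\bigvee S}{v=_qw}\,\textbf{(sup)}
\]
\[
\frac{v_1=_{q_1}w_1\quad\cdots\quad v_n=_{q_n}w_n}
{K(v_1,\dots,v_n)=_{q_1\otimes\dots\otimes q_n}K(w_1,\dots,w_n)}\,\textbf{(cong)}
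\]
where $q\in B$, $S\subseteq B$, and $K$ is a term constructor or substitution.
The \emph{derivable distance} is
\[
d_T(v,w)=\bigvee\{q\mid v=_qw\text{ is derivable without \textbf{(sup)}}\}.
\]
\end{definition}

In~\cite{DN22} the set $B$ is a basis of a continuous lattice and is closed
under finite joins. There \textbf{(sup)} is replaced by three of its instances:
\textbf{(weak)}, where $S$ is a singleton; \textbf{(join)}, where $S$ is finite
and $q=\bigvee S$; and \textbf{(arch)}, where $S$ consists of the labels way
below $q$. In that setting the three rules derive \textbf{(sup)}. Indeed, if
$q\le\bigvee S$ then each label $r\ll q$ is below a finite join from $S$. So
\textbf{(join)} and \textbf{(weak)} give $v=_rw$, and \textbf{(arch)} gives
$v=_qw$.

Some change of rules is unavoidable in general. In an atomless complete Boolean
algebra only $\bot$ is way below $\top$, so the three rules derive every
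$\V$-equation.

\subsection{Semantics}

A \emph{$\V$-category} is a set with a $\V$-valued distance $a$ such that
$k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. A map $f$ is a
\emph{$\V$-functor} if $a(x,y)\le a(fx,fy)$, and is \emph{isometric} if equality
holds. The \emph{separated quotient} identifies $x$ and $y$ when
$k\le a(x,y)\wedge a(y,x)$. A $\V$-category is \emph{separated} if this
identifies no distinct points.

\begin{definition}\label{def:enriched}
An \emph{enriched autonomous category} is an autonomous category whose hom-sets
are separated $\V$-categories, such that currying is a $\V$-functor, and
composition and tensor are $\V$-functors in each argument separately. It is
\emph{well-pointed} if
\[
a(f,g)=\bigwedge_{x:\tI\to A}a(f\cdot x,g\cdot x)
\qquad\text{for all }f,g:A\to A'.
\]
An interpretation satisfies $v=_qw$ if $q\le a(\sem v,\sem w)$. It is a
\emph{model} of $T$ if it satisfies the axioms.
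\end{definition}

Uncurrying is a tensor followed by a composition, so currying is isometric. For
commutative $\V$, a map is a $\V$-functor in each of two arguments iff it is a
$\V$-functor for the distance $a(x,x')\otimes a(y,y')$. Hence
Definition~\ref{def:enriched} agrees with~\cite{DN22} whenever the latter
applies.

\begin{example}
The category $\Sep$ of separated $\V$-categories is a well-pointed enriched
autonomous category for every $\V$. The object $X\lol Y$ is the set of all
$\V$-functors, with $a(f,g)=\bigwedge_xa(fx,gx)$. The unit is a point with
self-distance $k$. To form $X\otimes Y$, give $X\times Y$ the least
$\V$-category structure for which pairing is a $\V$-functor in each argument,
and take the separated quotient. Morphisms out of an iterated tensor are then
the maps that are $\V$-functors in each argument, which gives the symmetric
monoidal closed structure. This is the familiar tensor of separate continuity.
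\end{example}

For commutative $\V$ there is also a \emph{symmetric setting}. In it one adds
the rule that infers $w=_qv$ from $v=_qw$, and requires $a(x,y)=a(y,x)$ of all
$\V$-categories. Our statements and proofs cover both settings unless we say
otherwise. Thus $\Sep$ is $\Pos$ for the Boolean quantale in the plain setting.
In the symmetric setting it is $\Met$ for $([0,\infty],\ge,+)$, and the category
of ultrametric spaces for $([0,\infty],\ge,\max)$.

\subsection{Completeness and internal language for all quantales}

We obtain well-pointed models by adjoining indeterminates, as in~\cite{HT12}.

\begin{lemma}\label{lem:points}
Every enriched autonomous category $\catC$ has an identity-on-objects, strict
autonomous, isometric functor into a well-pointed one $\catC^+$.
\end{lemma}

\begin{proof}
For each object $A$ take an infinite sequence of \emph{names} of type $A$. For a
finite list $\kappa$ of names, possibly with repetitions, let $[\kappa]$ be the
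tensor of their types. On pairs $(\kappa,f)$ with $f:[\kappa]\otimes A\to A'$
put
\[
a((\kappa,f),(\kappa',g))=\bigvee_\sigma a(f,\ g\cdot(\sigma\otimes\mathrm{id})),
\]
where $\sigma:[\kappa]\to[\kappa']$ ranges over the symmetries induced by
permutations that turn $\kappa$ into $\kappa'$. Permutations compose and
$\otimes$ preserves joins, so this is a $\V$-category. Let $\catC^+(A,A')$ be
its separated quotient. Pairs with different multisets of names are at distance
$\bot$, so each morphism has a well-defined multiset of names.

The composite of $(\kappa,f)$ and $(\kappa',g)$ is
$(\kappa'\kappa,\ g\cdot(\mathrm{id}\otimes f))$. Their tensor is
$(\kappa\kappa',f\otimes g)$, with the factors of the domain rearranged.
Currying leaves $\kappa$ alone and curries $f$. These operations are
$\V$-functors in each argument, because a permutation of one list extends by the
identity on the other. The laws of autonomous categories hold up to a reordering
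of lists, which the quotient ignores. The functor that attaches the empty list
is strict autonomous and isometric.

A name $c$ of type $A$ gives a morphism $c=(c,\mathrm{id}):\tI\to A$. For
$h,h'\in\catC^+(A,A')$ we have
\begin{equation}\label{eq:fresh}
a(h\cdot c,h'\cdot c)=a(h,h')\qquad\text{if $c$ does not occur in $h$.}
\end{equation}
Indeed, if $c$ occurs in $h'$ then both sides are $\bot$. Otherwise every
permutation on the left fixes the position of $c$, so the two joins have the
same terms. Well-pointedness follows.
\end{proof}

\begin{theorem}[Soundness \& Completeness]\label{thm:general}
For every unital quantale, theory $T$ and label $q$, the following are
equivalent:
\begin{enumerate}
\item $q\le d_T(v,w)$;
\item $v=_qw$ is a theorem of $T$;
\item $v=_qw$ holds in all models of $T$;
\item $v=_qw$ holds in all well-pointed models of $T$.
\end{enumerate}
In particular, \textup{\textbf{(sup)}} is needed at most once, as the last step
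of a derivation.
\end{theorem}

\begin{proof}
One use of \textbf{(sup)} gives $1\Rightarrow2$, and $3\Rightarrow4$ is trivial.
For $2\Rightarrow3$, the $\beta\eta$-equations are sound by
Theorem~\ref{thm:classical}, and only \textbf{(cong)} is not immediate. The
morphism $\sem{K(v_1,\dots,v_n)}$ is built from the $\sem{v_i}$, each used once,
by composition, tensor and currying. It is therefore a $\V$-functor in each of
them. Replace $v_i$ by $w_i$ for $i=1,\dots,n$ in this order and apply the
triangle inequality. No labels are commuted in this argument.

For $4\Rightarrow1$, the terms of each judgement form a $\V$-category under
$d_T$. This follows from \textbf{(refl)}, \textbf{(trans)} and preservation of
joins by $\otimes$. By \textbf{(cong)} and \textbf{(refl)}, constructors and
substitution are $\V$-functors in each argument. So the relation
$k\le d_T(v,w)\wedge d_T(w,v)$ is a congruence as in
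Theorem~\ref{thm:classical}. The resulting autonomous category $\Syn(T)$ is
enriched by $d_T$, since its composition, tensor and currying are given by
substitution and constructors.

The term $\check v$ arises from $v$ by constructors, and $v$ is recovered from
$\check v$ by a substitution, up to $\beta\eta$. Hence
$a(\sem v,\sem w)=d_T(\check v,\check w)=d_T(v,w)$ in $\Syn(T)$. By
Lemma~\ref{lem:points} the same holds in $\Syn(T)^+$. This is therefore a
well-pointed model, and it satisfies $v=_qw$ only if $q\le d_T(v,w)$.
\end{proof}

For an enriched autonomous $\catC$, the theory $\Lang(\catC)$ has the objects of
$\catC$ as ground types. It has a symbol for each morphism. For each type $\tA$
it also has symbols in both directions between $\tA$ and the ground type
$\sem{\tA}$, interpreted as identities. Its axioms are all the $\V$-equations
true in $\catC$.

\begin{theorem}[Internal language]\label{thm:internal}
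Suppose that every element of $\V$ is a join of labels, for instance $B=\V$.
Then interpretation is an isometric equivalence $\Syn(\Lang(\catC))\to\catC$ for
every enriched autonomous $\catC$. In the plain setting the condition on labels
is also necessary.
\end{theorem}

\begin{proof}
Soundness gives $d(v,w)\le a(\sem v,\sem w)$. Each label below
$a(\sem v,\sem w)$ yields an axiom, so equality holds. By separation,
interpretation is thus a well-defined faithful functor. It is full and
surjective on objects by the choice of signature.

For necessity, note that all distances in $\Syn(T)$ are joins of labels. On the
other hand $\V$ is an object of $\Sep$ under
$\hom(p,q)=\bigvee\{r\mid p\otimes r\le q\}$, and $\hom(k,q)=q$. So every $q$ is
a distance between two morphisms $\tI\to\V$ of $\Sep$.
\end{proof}

\section{From term models to generalised metric spaces}\label{sec:main}

From now on $\V$ is commutative. It need not be continuous, and it is integral
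(i.e.\ $k=\top$) only where we say so.

\begin{definition}
A theory is \emph{algebraic} if its symbols have the form $f:X_1,\dots,X_n\to Y$
or $c:\tI\to Y$, with $X_i$ and $Y$ ground, and both sides of each axiom are
\emph{algebraic terms}. These are the terms built from ground variables and the
constants $c(\ast)$ by the symbols $f$.

The \emph{affine extension} $\Ta$ of $T$ adds a symbol $\dis:\tA\to\tI$ for each
type, and the axioms $\Gamma\rhd v=w:\tI$ for all terms of type $\tI$
(cf.~\cite{DN23}).
\end{definition}

The new axioms say that $\tI$ is terminal in $\Syn(\Ta)$. If $\V$ is integral
then the unit of $\Sep$ is terminal, so every model of $T$ in $\Sep$ is a model
of $\Ta$ in a unique way. A judgement $\Gamma\rhd v:\tA$ is \emph{unit-free} if
$\tI$ does not occur in $\Gamma$ or $\tA$. It may still occur inside $v$.

\begin{theorem}[Completeness for $\Sep$]\label{thm:main}
Every algebraic theory $T$ has a model in $\Sep$ with the following properties.
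\begin{enumerate}
\item $a(\sem v,\sem w)=d_T(v,w)$ for all unit-free judgements
$\Gamma\rhd v,w:\tA$ of $T$.
\item If $\V$ is integral, then $a(\sem v,\sem w)=d_{\Ta}(v,w)$ for all
judgements $\Gamma\rhd v,w:\tA$ of $\Ta$.
\end{enumerate}
In each case, a $\V$-equation is thus a theorem iff it holds in this model, iff
it holds in all models in $\Sep$.
\end{theorem}

The proof occupies the next three subsections. We split each term into a pure
skeleton and a family of algebraic terms. Coherence shows that terms with the
same skeleton can be compared piece by piece. We then construct one test in the
model that measures all the pieces at once.

\subsection{The model}

We view $\V$ as an object of $\Sep$ with distance $\hom(p,q)$, or
$\hom(p,q)\wedge\hom(q,p)$ in the symmetric setting. For a $\V$-category $F$,
let $PF$ be the set of \emph{presheaves}, i.e.\ of maps $\varphi:F\to\V$ with
$a(s,t)\otimes\varphi(t)\le\varphi(s)$. With the meet of the pointwise
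distances, $PF$ is an object of $\Sep$. Write $\yo t=a(-,t)$. If
$g:F_1\times\dots\times F_n\to F$ is a $\V$-functor in each argument, with
$n\ge0$, its convolution~\cite{Day70} is
\[
g^\sharp(\varphi_1,\dots,\varphi_n)(t)=\bigvee_{s_1,\dots,s_n}
a(t,g(s_1,\dots,s_n))\otimes\varphi_1(s_1)\otimes\dots\otimes\varphi_n(s_n).
\]

\begin{lemma}\label{lem:conv}
The map $g^\sharp:PF_1\times\dots\times PF_n\to PF$ is a $\V$-functor in each
argument. Moreover:
\begin{enumerate}
\item $(-)^\sharp$ preserves identities, permutation of arguments, and
substitution of one map into an argument of another;
\item $g^\sharp(q_1\otimes\yo s_1,\dots,q_n\otimes\yo s_n)
=q_1\otimes\dots\otimes q_n\otimes\yo g(\vec s)$;
\item if $q\le a(g(\vec s),h(\vec s))$ for all $\vec s$, then
$q\le a(g^\sharp(\vec\varphi),h^\sharp(\vec\varphi))$ for all $\vec\varphi$;
\item $a(\yo s,\yo t)\le a(s,t)$.
\end{enumerate}
\end{lemma}

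Fix an algebraic theory $T$. Let $F_X$ be the set of first-order terms of type
$X$ over infinitely many variables of each ground type, where variables may now
be repeated. A \emph{step} of weight $q$ replaces one subterm that is an
instance of $l$ by the same instance of $r$, for an axiom $l=_qr$. In the
symmetric setting reversed steps are allowed too. As in quantitative
rewriting~\cite{GD23}, let $\delta(s,t)$ be the join, over all finite sequences
of steps from $s$ to $t$, of the product of their weights.

Then $(F_X,\delta)$ is a $\V$-category and the operations are $\V$-functors in
each argument. Since the axioms are linear, steps preserve the multiset of
variables. A step between linear terms is derivable by \textbf{(cong)}. So for
linear $s$ and $t$,
\begin{equation}\label{eq:delta}
\delta(s,t)\le d_T(s,t)\ \text{ if $s,t$ have the same variables},\qquad
\delta(s,t)=\bot\ \text{ otherwise}.
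\end{equation}

Our model is $\sem X=PF_X$ and $\sem f=f^\sharp$. By Lemma~\ref{lem:conv}(1), an
algebraic term denotes the convolution of the map that it induces on the sets
$F_X$. The axioms hold by Lemma~\ref{lem:conv}(3).

\subsection{Normal derivations}

A \emph{normal derivation} has judgements of algebraic terms as its
\emph{leaves}. Its \emph{right rules} are the formation rules for $\ast$,
$v\otimes w$ and $\lambda x.\,v$. Its \emph{left rules}, with contexts taken up
to permutation, are
\[
\frac{\Gamma\rhd v:\tC}{\Gamma,z:\tI\rhd\seq{z}{v}:\tC}\,(\tI_l)\qquad
\frac{\Gamma,x:\tA,y:\tB\rhd v:\tC}
{\Gamma,z:\tA\otimes\tB\rhd\pmt{z}{x\otimes y}{v}:\tC}\,(\otimes_l)
\]
\[
\frac{\Gamma\rhd u:\tA\qquad\Delta,y:\tB\rhd v:\tC}
{\Gamma,\Delta,z:\tA\lol\tB\rhd v[z\,u/y]:\tC}\,(\lol_l)\qquad
\frac{\Gamma\rhd v:\tC}{\Gamma,z:\tA\rhd\seq{\dis(z)}{v}:\tC}\,(\mathrm w).
\]
The hypothesis $z$ is called \emph{principal}. Rule $(\mathrm w)$ is available
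for $\Ta$ only.

\begin{lemma}[Cut elimination]\label{lem:cut}
Every term of $T$ is $\beta\eta$-equal to a term with a normal derivation. Every
term of $\Ta$ is equal in $\Ta$ to a term with a normal derivation.
\end{lemma}

Consider a normal derivation of a unit-free judgement. Each type in it is a
subformula \emph{occurrence} of the final judgement. Hypotheses are negative
occurrences, and \emph{conclusions} (the types to the right of $\rhd$) are
positive ones. Occurrences of ground types are called \emph{atoms}. Each atom
lies either in exactly one leaf or inside an occurrence that is \emph{weakened},
i.e.\ principal in $(\mathrm w)$.

The \emph{heads} of an occurrence are defined recursively. An atom is its own
head, the heads of $\tA\otimes\tB$ are those of $\tA$ and of $\tB$, and the
heads of $\tA\lol\tB$ are those of $\tB$. A negative occurrence is \emph{live}
if one of its heads lies in a leaf. The derivation is \emph{reduced} if the
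principal hypothesis of each $(\otimes_l)$ and $(\lol_l)$ is live.

In a reduced derivation, a hypothesis is weakened iff it is not live. A
derivation without $(\mathrm w)$ is reduced and all its hypotheses are live.

\begin{lemma}\label{lem:reduced}
Every term of a unit-free judgement of $\Ta$ is equal in $\Ta$ to a term with a
reduced derivation.
\end{lemma}

We name the variable of a negative atom $n$ by $x_n$. For a given derivation of
$v$, we write $v_p$ for the algebraic term at the leaf with conclusion $p$. The
\emph{shape} of a leaf is its set of atoms. In the next lemma $d$ stands for
$d_T$ or $d_{\Ta}$, according to the theory in which the derivations are taken.

\begin{lemma}\label{lem:shapes}
Let $D$ and $E$ be reduced derivations of closed terms $v$ and $w$ of a
unit-free type $\tA$. Suppose that every shape of $E$ is a shape of $D$. Then
$D$ and $E$ have the same shapes, and
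\[
\bigotimes_p d(v_p,w_p)\le d(v,w),
\]
where $p$ ranges over the conclusions of the leaves.
\end{lemma}

\begin{proof}
\emph{The shapes agree.} We show by induction on subderivations $D'$ of $D$
that, if the conclusion of $D'$ is also a conclusion somewhere in $E$, then all
shapes of $D'$ are shapes of $E$. The case $D'=D$ gives the claim. Note that
following a conclusion upwards through left rules always leads to a leaf or to
its right rule.

If $D'$ is a leaf with conclusion $p$, then $E$ has a leaf with conclusion $p$.
Its shape is a shape of $D$ containing $p$, hence the shape of $D'$. If $D'$
ends in a right rule, then $E$ applies the same rule to the same occurrence, so
the induction hypothesis applies to the premises. Rules $(\otimes_l)$ and
$(\mathrm w)$ keep the conclusion.

Suppose that $D'$ ends in $(\lol_l)$ on $\tC_1\lol\tC_2$. The induction
hypothesis applies to the right premise. By liveness, some atom of $\tC_2$ lies
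in a leaf of that premise, and hence in a leaf of $E$. So $E$ also decomposes
$\tC_1\lol\tC_2$, and $\tC_1$ is a conclusion in $E$. The induction hypothesis
now applies to the left premise.

\emph{Removing weakenings.} It follows that $D$ and $E$ have the same live
occurrences. Descending from $\tA$ through its subformulas, we see that they
weaken the same occurrences. Replace these by $\tI$, and replace $(\mathrm w)$
by $(\tI_l)$. This gives a type $\tA^\circ$ and derivations of closed terms
$v^\circ,w^\circ:\tA^\circ$ with unchanged leaves. Every atom of $\tA^\circ$
lies in a leaf.

The type $\tA^\circ$ is proper, because the target of each remaining $\lol$
contains an atom of a leaf. For negative occurrences this is liveness. For
positive ones it is seen by following the conclusion upwards.

For each occurrence $\tC$ appearing in $D$ define a morphism $e_\tC$ of the
syntactic category, of type $\tC\to\tC^\circ$ if $\tC$ is negative and
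$\tC^\circ\to\tC$ if $\tC$ is positive. It is $\dis$ at weakened occurrences,
the identity at the other atoms, and the functorial action of $\otimes$ or
$\lol$ elsewhere. By induction and naturality, the term $u$ of a subderivation
with hypotheses $\tC_i$ and conclusion $\tC$ equals
$e_\tC\cdot u^\circ\cdot\bigotimes_ie_{\tC_i}$. Thus $v=e_\tA\cdot v^\circ$ and
$w=e_\tA\cdot w^\circ$, and so $d(v^\circ,w^\circ)\le d(v,w)$.

\emph{Applying coherence.} Give each atom $o$ of $\tA^\circ$ its own fresh
ground type $X_o$. In both derivations replace the leaf of shape
$\{n_1,\dots,n_m,p\}$ by $z_p\,x_{n_1}\cdots x_{n_m}$, where
$z_p:X_{n_1}\lol\cdots\lol X_{n_m}\lol X_p$ is a new variable. We obtain pure
terms $\pi,\pi'$ with the same context and type. All these types are proper, and
each $X_o$ occurs exactly twice. By Theorem~\ref{thm:km}, $\pi$ and $\pi'$ are
$\beta\eta$-equal. After restoring the original ground types we therefore have
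\[
v^\circ=\pi[(\lambda\vec x.\,v_p)/z_p]_p\qquad\text{and}\qquad
w^\circ=\pi[(\lambda\vec x.\,w_p)/z_p]_p .
\]
Since abstraction and substitution are $\V$-functors in each argument,
$\bigotimes_pd(v_p,w_p)\le d(v^\circ,w^\circ)$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d$ for $d_T$ in part 1 and for $d_{\Ta}$ in part 2. Soundness gives
$d(v,w)\le a(\sem v,\sem w)$, so we must prove the converse. Both distances are
invariant under currying and under composition with definable isomorphisms. We
may therefore take $v$ and $w$ closed, of type $\tA$.

In $\Syn(\Ta)$ the unit is terminal, so $\tB\lol\tI\cong\tI$. Together with the
unit laws for $\otimes$ and $\tI\lol\tB\cong\tB$, this makes every type
isomorphic to $\tI$ or to a unit-free type. At $\tI$ both distances in part 2
are $\top$. So in both parts we may assume that $\tA$ is unit-free. By
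Lemmata~\ref{lem:cut} and~\ref{lem:reduced}, we may also assume that $v$ and $w$
have reduced derivations $D$ and $E$.

\emph{The test.} For a positive atom $p$, let $t_p=v_p$ if $p$ lies in a leaf of
$D$. Otherwise let $t_p$ be a variable of the right type that is different from
all the $x_n$. We define $\V$-functors $\inn_\tC:\V\to\sem\tC$ for the negative
occurrences $\tC$ in $\tA$, and $\out_\tC:\sem\tC\to\V$ for the positive ones:
\begin{align*}
\inn_n(q)&=q\otimes\yo x_n &
\out_p(\varphi)&=\varphi(t_p)\\
\inn_{\tB\lol\tC}(q)&=\big(\xi\mapsto\inn_\tC(q\otimes\out_\tB(\xi))\big) &
\out_{\tB\lol\tC}(f)&=\out_\tC(f(\inn_\tB(k)))\\
\inn_{\tB\otimes\tC}(q)&=
\begin{cases}
\inn_\tB(q)\otimes\inn_\tC(k)&\text{$\tB$ live in $E$}\\
\inn_\tB(k)\otimes\inn_\tC(q)&\text{otherwise}
\end{cases} &
\out_{\tB\otimes\tC}(\xi\otimes\zeta)&=\out_\tB(\xi)\otimes\out_\tC(\zeta).
\end{align*}
These are well-defined $\V$-functors, because multiplication by an element of
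$\V$, evaluation and pairing are $\V$-functors in each argument. It matters here
that $\inn_{\tB\otimes\tC}$ passes $q$ to one component only.

Take a subderivation of $D$ or $E$, with term $u$, hypotheses
$\tC_1,\dots,\tC_m$ and conclusion $\tC$. Put
\[
\Phi_u(q_1,\dots,q_m)=
\out_\tC\big(\sem u(\inn_{\tC_1}(q_1),\dots,\inn_{\tC_m}(q_m))\big).
\]
Unfolding the definitions expresses $\Phi_u$ through the terms $u_1,u_2$ of the
premises. The first line below is Lemma~\ref{lem:conv}(2), and $r$ is always the
argument of the principal hypothesis.
\[
\begin{array}{ll}
\text{leaf with conclusion }p\quad&
\Phi_u(\vec q)=q_1\otimes\dots\otimes q_m\otimes\delta(t_p,u)\\[2pt]
\text{right rule for }\otimes&
\Phi_u(\vec q,\vec q\,')=\Phi_{u_1}(\vec q)\otimes\Phi_{u_2}(\vec q\,')\\[2pt]
\text{right rule for }\lol&
\Phi_u(\vec q)=\Phi_{u_1}(\vec q,k)\\[2pt]
(\otimes_l)&
\Phi_u(\vec q,r)=\Phi_{u_1}(\vec q,r,k)\ \text{ or }\ \Phi_{u_1}(\vec q,k,r)\\[2pt]
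(\lol_l)&
\Phi_u(\vec q,\vec q\,',r)=\Phi_{u_2}(\vec q\,',\ r\otimes\Phi_{u_1}(\vec q))\\[2pt]
(\mathrm w)&
\Phi_u(\vec q,r)=\Phi_{u_1}(\vec q)
\end{array}
\]

At the leaves of $D$ we have $\delta(t_p,v_p)\ge k$. By induction, every
subderivation of $D$ satisfies $\Phi_u(\vec q)\ge k$ whenever all $q_i\ge k$. In
particular $\out_\tA\sem v\ge k$.

For subderivations of $E$, induction gives
\[
\Phi_u(\vec q)=\bigotimes_{\tC_i\text{ live in }E}q_i\ \otimes\
\bigotimes_p\delta(t_p,w_p),
\]
where $p$ ranges over the leaves of the subderivation. Indeed, all hypotheses of
a leaf are live. In $(\otimes_l)$ and $(\lol_l)$ the principal hypothesis is
live, and $r$ is passed to a live hypothesis. In $(\mathrm w)$ it is not live.
Arguments equal to $k$ contribute nothing. Since $\out_\tA$ is a $\V$-functor,
we conclude that
\begin{equation}\label{eq:test}
a(\sem v,\sem w)\le\hom(\out_\tA\sem v,\out_\tA\sem w)
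\le\out_\tA\sem w=\bigotimes_{p\text{ in }E}\delta(t_p,w_p).
\end{equation}

\emph{Conclusion.} Suppose that some leaf of $E$, with conclusion $p$, has a
shape that is not a shape of $D$. Then $t_p$ and $w_p$ have different variables.
By~\eqref{eq:delta} and~\eqref{eq:test}, $a(\sem v,\sem w)=\bot\le d(v,w)$.
Otherwise Lemma~\ref{lem:shapes} applies, and
\[
a(\sem v,\sem w)\le\bigotimes_p\delta(v_p,w_p)\le\bigotimes_pd(v_p,w_p)\le d(v,w).
\]
The last sentence of the theorem follows from Theorem~\ref{thm:general}.
\end{proof}

By soundness, the last chain consists of equalities. Higher-order distances
therefore reduce to first-order rewriting.

\begin{corollary}[Distance formula]\label{cor:formula}
In either part of Theorem~\ref{thm:main}, let $v,w$ be closed terms of a
unit-free type, given with reduced derivations. If the derivations have the same
shapes then $d(v,w)=\bigotimes_p\delta(v_p,w_p)$. Otherwise $d(v,w)=\bot$.
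\end{corollary}

\subsection{Higher-order operations}

Call a type \emph{implicational} if it is built from ground types by $\lol$
alone. For such types we can go beyond algebraic theories. We adapt Friedman's
argument~\cite{Fr75}, using presheaves to ensure that all the maps involved are
$\V$-functors.

\begin{theorem}\label{thm:higher}
Let the symbols of $T$ have the form $\tA_1,\dots,\tA_n\to\tA$ or $\tI\to\tA$,
with $\tA_i$ and $\tA$ implicational. Suppose that each axiom has the form
$x_1:X_1,\dots,x_n:X_n\rhd v=_qw:Y$, with $X_i,Y$ ground and $v,w$ arbitrary.
Then $T$ has a model in $\Sep$ such that $a(\sem v,\sem w)=d_T(v,w)$ for all
$\Gamma\rhd v,w:\tA$ with $\Gamma$ and $\tA$ implicational.
\end{theorem}

\begin{proof}
Put $G_\tA=\Syn(T)^+(\tI,\tA)$ and $\sem X=PG_X$. Write $t\bullet s$ for
application $G_{\tA\lol\tB}\times G_\tA\to G_\tB$, and use the same symbol for
its convolution. For $t\in G_{\tA\lol\tB}$ let $c_t$ be the first name of type
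$\tA$ that does not occur in $t$. For implicational $\tA$ define $\V$-functors
$i_\tA:PG_\tA\to\sem\tA$ and $o_\tA:\sem\tA\to PG_\tA$. They are identities at
ground types, and
\[
i_{\tA\lol\tB}(\varphi)(\xi)=i_\tB(\varphi\bullet o_\tA(\xi)),\qquad
o_{\tA\lol\tB}(f)(t)=o_\tB\big(f(i_\tA(\yo c_t))\big)(t\bullet c_t).
\]
The second formula defines a presheaf because $a(t,t')\ne\bot$ implies
$c_t=c_{t'}$.

Define relations $R_\tA\subseteq\sem\tA\times PG_\tA$ as follows. At ground
types $R$ is equality. At function types, $f\mathrel R\varphi$ iff
$\xi\mathrel R\psi$ always implies $f(\xi)\mathrel R\varphi\bullet\psi$. We
claim that
\begin{equation}\label{eq:logical}
i(\varphi)\mathrel R\varphi,\qquad\text{and}\qquad
\xi\mathrel R\varphi\ \text{ implies }\ o(\xi)=\varphi .
\end{equation}
We argue by induction on types. If $\xi\mathrel R\psi$ then
$i(\varphi)(\xi)=i(\varphi\bullet\psi)$, which is related to
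$\varphi\bullet\psi$. If $f\mathrel R\varphi$ then $f(i(\yo c_t))$ is related to
$\varphi\bullet\yo c_t$. By~\eqref{eq:fresh}, applied to the uncurried forms of
$t$ and $t'$, this gives
\[
o(f)(t)=(\varphi\bullet\yo c_t)(t\bullet c_t)
=\bigvee_{t'}a(t\bullet c_t,t'\bullet c_t)\otimes\varphi(t')
=\bigvee_{t'}a(t,t')\otimes\varphi(t')=\varphi(t).
\]

A term $v$ induces a map $|v|$ between the sets $G_\tA$, which is an element if
$v$ is closed. For a symbol $f$ let $\hat f$ be $\lambda\vec x.\,f(\vec x)$, or
$f(\ast)$ if the domain is $\tI$. Interpret $f$ so that
$\sem{\hat f}=i(\yo|\hat f|)$.

Every term of an implicational judgement is $\beta\eta$-equal to one built from
variables and the terms $\hat f$ by application and abstraction, at
implicational types. To see this, replace each occurrence of a symbol by a new
variable and apply Lemma~\ref{lem:cut} to the resulting pure term. Induction on
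such terms, with Lemma~\ref{lem:conv}(1), shows that
\[
\xi_j\mathrel R\varphi_j\text{ for all }j\quad\text{implies}\quad
\sem v(\vec\xi)\mathrel R|v|^\sharp(\vec\varphi).
\]
The case of abstraction uses
$|\lambda x.\,v|^\sharp(\vec\varphi)\bullet\psi=|v|^\sharp(\vec\varphi,\psi)$.

When all types in the judgement are ground this says $\sem v=|v|^\sharp$. The
axioms hold in $\Syn(T)^+$, so by Lemma~\ref{lem:conv}(3) we have a model. For
closed $v$ we get $o\sem v=\yo|v|$ from~\eqref{eq:logical}. Hence
$a(\sem v,\sem w)\le a(\yo|v|,\yo|w|)\le d_T(v,w)$ by Lemma~\ref{lem:conv}(4).
Soundness gives the converse, and currying handles open terms.
\end{proof}

\section{Examples and limits of completeness}\label{sec:examples}

\begin{example}[Wait calls]
Each term in~\eqref{eq:two} has two leaves, one for the argument of $f$ and one
for the result. The leaves are $x$ and $\wait_1(y)$ on the left, and
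$\wait_1(x)$ and $y$ on the right. A step changes the total waiting time by its
weight, so $\delta(x,\wait_1(x))=1$. By Corollary~\ref{cor:formula}, the bound
$1+1=2$ is optimal and is attained in $\Met$.

One can also record which program is faster. Take the quantale
$([-\infty,\infty],\ge,+)$ in the plain setting, and change the label $|m-n|$
in~\eqref{eq:wait} to $m-n$. This quantale is not integral, but
Theorems~\ref{thm:general}, \ref{thm:internal} and~\ref{thm:main}(1) apply to
it.
\end{example}

In the rest of this section theories are symmetric and metric, with rational
labels and $\infty$. We use the fact that the category $\Ban$ of Banach spaces
and linear contractions, with the projective tensor, is an enriched autonomous
category~\cite{DN22}.

\begin{example}[The restrictions in Theorem~\ref{thm:main}(1)]
Each equation below holds in all models in $\Met$. It fails in a model in
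$\Ban$, and so is not a theorem.
\begin{enumerate}
\item \emph{The unit type.} Take no axioms, variables $f,g:X\lol X$ and
$h:X\lol\tI$, and the equation $h\,(f\,(g\,x))=h\,(g\,(f\,x))$. In $\Met$ the
unit is a point. In $\Ban$ take $X=\mathbb R^2$.
\item \emph{A function variable in an axiom.} Take a symbol $u:X\to X$, the
axiom $f:X\lol X,\,x:X\rhd f\,(u(x))=u(f\,x)$, and the equation $u(x)=x$. In
$\Met$ it follows by letting $f$ be constant. In $\Ban$ take $X=\mathbb R$ and
$u=-\mathrm{id}$. This also shows that the condition on axioms in
Theorem~\ref{thm:higher} is needed.
\item \emph{A symbol with values in a tensor.} Take $c:\tI\to X\otimes X$ and no
axioms. The equation says that $c(\ast)\otimes c(\ast)$ is unchanged when the
first and third of its four components are swapped. In $\Met$ these components
are equal. In $\Ban$ take $X=\ell^1_2$ and
$c=\frac12(e_1\otimes e_1+e_2\otimes e_2)$.
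\end{enumerate}
\end{example}

\begin{example}[Banach spaces cannot replace $\Met$]
Take constants $b,c$ and a binary symbol $f$, with axioms $b=_{1/2}c$ and
$f(b,b)=f(b,c)=f(c,b)$. In $\Ban$, bilinearity gives $f(c,c)-f(b,b)=f(c-b,c-b)$.
So every model there satisfies $f(b,b)=_{1/4}f(c,c)$. This is not a theorem,
since it fails in $\Met$ for $X=\mathbb R$, $b=0$, $c=1/2$ and $f=\min$.
\end{example}

For unrestricted theories, the gap between derivability and validity in $\Met$
cannot be closed by a better deductive system.

\begin{theorem}\label{thm:noax}
There is a finite metric theory for which the set of equations $v=_0w$ valid in
all its models in $\Met$ is not definable in second-order arithmetic. In
particular, these equations are not axiomatised by any recursively enumerable
set of finitary rules, with or without \textup{\textbf{(arch)}}.
\end{theorem}

\begin{proof}
Take ground types $N$ and $O$, and put $\mathbb P=N\lol O$. For each of the five
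types $\tA\in\{N,\ O,\ O\lol O,\ \mathbb P,\ \mathbb P\lol O\}$ add symbols
$\mathtt{cp}:\tA\to\tA\otimes\tA$ and $\dis:\tA\to\tI$. Add the axiom
$\pmt{\mathtt{cp}(x)}{y\otimes z}{\seq{\dis(y)}{z}}=x$ and its mirror image. In
$\Met$ these say that $\mathtt{cp}$ is the diagonal, which is non-expansive iff
all distances are $0$ or $\infty$. So $N$ and $O$ denote arbitrary sets, and
$\lol$ denotes the full function space. Variables of the five types can now be
copied and discarded, and we write terms in ordinary non-linear notation.

Add constants $\mathtt t,\mathtt f$ of type $O$ and a symbol
$\mathtt{if}:O,O,O\to O$, with axioms
\[
\mathtt{if}(\mathtt t,x,y)=x\qquad\mathtt{if}(\mathtt f,x,y)=y\qquad
g\,x=\mathtt{if}(x,\,g\,\mathtt t,\,g\,\mathtt f).
\]
By the last axiom, a function $g:\sem O\to\sem O$ is determined by its values at
$\mathtt t$ and $\mathtt f$. Hence $\sem O=\{\mathtt t,\mathtt f\}$. For
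$\tA\in\{N,\mathbb P\}$ add a symbol $\varepsilon:(\tA\lol O)\to\tA$ and the
axiom $\mathtt{if}(p\,x,\ p\,(\varepsilon(p)),\ \mathtt t)=\mathtt t$. Then
$p\,(\varepsilon(p))=\mathtt t$ iff $p\,x=\mathtt t$ for some $x$. Finally add
symbols for zero, successor, addition and multiplication on $N$.

Each sentence $\phi$ of second-order arithmetic translates effectively into a
closed term $\phi^*:O$. Connectives are defined by $\mathtt{if}$, membership by
application, equality by Leibniz's law, and $\exists x.\,\psi$ by
$(\lambda p.\,p\,(\varepsilon(p)))(\lambda x.\,\psi^*)$. If
$\mathtt t\neq\mathtt f$, then $\phi^*$ denotes the truth value of $\phi$ in the
full second-order structure on $\sem N$. Our last axiom is $\theta^*=\mathtt t$,
where $\theta$ is the conjunction of the second-order Peano axioms, including
the recursion equations for addition and multiplication.

By Dedekind's categoricity theorem, every model in $\Met$ either has
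$\mathtt t=\mathtt f$ or has standard arithmetic on $\sem N$. A model of the
second kind, with $\mathtt t\neq\mathtt f$, exists by the axiom of choice. So
$\phi^*=_0\mathtt t$ is valid iff $\phi$ is true, and the first claim follows
from Tarski's undefinability theorem. The theorems of a system as in the second
claim form the least fixed point of an arithmetical monotone operator. They are
therefore a $\Pi^1_1$ set, which is definable.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The completeness and internal language theorems for $\V$-equations need no
hypothesis on the unital quantale. For algebraic theories, completeness holds in
the intended category. In particular, the affine system axiomatises validity in
metric spaces, in ultrametric spaces and in posets, at all types. For arbitrary
theories, validity in metric spaces has no effective axiomatisation.

\medskip\noindent\textbf{Future work.}
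We have not proved a common generalisation of Theorems~\ref{thm:main}
and~\ref{thm:higher}, which would allow higher-order operations together with
tensors in the judgement. Completeness for $\Sep$ also remains open for
non-commutative quantales. So does an axiomatisation of validity at types
involving $\tI$ when $\V$ is not integral. It is natural to ask the same
questions for the graded and additive calculi of~\cite{DN23b,NS26}.

\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
The triangle inequality shows that $g^\sharp(\vec\varphi)$ is a presheaf. The
inequality $q\le a(\varphi,\psi)$ means that $q\otimes\varphi\le\psi$ pointwise.
In the symmetric setting it also requires $q\otimes\psi\le\varphi$. The map
$g^\sharp$ is monotone and commutes with $q\otimes-$ in each argument, so it is
a $\V$-functor in each argument.

Identities are preserved because $\bigvee_sa(t,s)\otimes\varphi(s)=\varphi(t)$.
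Permutations are preserved because $\V$ is commutative. Next,
\[
\bigvee_s a(t,g(\dots,s,\dots))\otimes a(s,s')=a(t,g(\dots,s',\dots)).
\]
Here $\le$ follows from functoriality and the triangle inequality, and $\ge$ by
taking $s=s'$. Expanding the definition of $(-)^\sharp$ and using this identity
gives preservation of substitution, and also~(2).

For~(3), multiply $a(t,g(\vec s))\otimes q\le a(t,h(\vec s))$ by the
$\varphi_i(s_i)$ and take joins. In the symmetric setting do the same with $g$
and $h$ exchanged. For~(4), evaluation at $s$ gives
$a(\yo s,\yo t)\le\hom(a(s,s),a(s,t))\le a(s,t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Call a term \emph{good} if it equals a term with a normal derivation. We first
show that $v[u/x]$ is good whenever $\Gamma\rhd u:\tA$ and
$\Delta,x:\tA\rhd v:\tC$ have normal derivations. We use induction on the size
of $\tA$, and then on the sum of the two heights.
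\begin{itemize}
\item Suppose that the derivation of $u$ ends in a left rule. Substitute the
term of its premise (the right premise for $(\lol_l)$) into $v$, use the
induction hypothesis, and apply the rule again. The result equals $v[u/x]$, by
associativity of substitution for $(\lol_l)$ and by a commuting conversion
otherwise.
\item Suppose that the derivation of $v$ ends in a right rule, or in a left rule
where $x$ is not principal. Substitute $u$ into the premise that contains $x$,
and apply the rule again.
\item Suppose that it ends in $(\mathrm w)$ on $x$, so that
$v[u/x]=\seq{\dis(u)}{v'}$. In $\Ta$ the term $\dis(u)$ equals the term that
discards the variables of $\Gamma$ one by one. So $v[u/x]$ equals the result of
applying $(\mathrm w)$ to $v'$ for each of these variables.
\item In the remaining case, if $\tA$ is ground then both derivations are
leaves, and $v[u/x]$ is algebraic. Otherwise $u$ comes from the right rule for
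$\tA$, and $v$ from the matching left rule on $x$. One $\beta$-equation turns
$v[u/x]$ into $v'$, $v'[u_1/y_1][u_2/y_2]$ or $v'[u'[v''/x']/y]$, for $\tI$,
$\otimes$ and $\lol$ respectively. Here $u_1,u_2,u'$ are the terms of the
premises for $u$, and $v',v''$ those for $v$. All these substitutions are at
smaller types.
\end{itemize}
Thus good terms are closed under substitution. They are also closed under all
the left and right rules. Variables are good, by $\eta$-expansion and induction
on their type. Each constructor other than abstraction, applied to variables in
its non-binding positions, is equal to a leaf or is obtained from good terms by
one rule. For the symbols $c$ and $\dis$ this uses $c(z)=\seq{z}{c(\ast)}$ and
$\dis(z)=\seq{\dis(z)}{\ast}$. Abstraction is itself a right rule. By induction
on terms, every term is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduced}]
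Let $y$ be a hypothesis that is not live in a reduced derivation of $v$. It is
introduced by $(\mathrm w)$. Erasing $y$ and that rule leaves a reduced
derivation of a term $v'$. The equation $\seq{s}{u[\ast/z]}=u[s/z]$, with
$s=\dis(y)$, gives $v=\seq{\dis(y)}{v'}$.

Now argue by induction on a normal derivation, which exists by
Lemma~\ref{lem:cut}. Make the derivations of the premises reduced. We are done
unless the last rule is $(\otimes_l)$ or $(\lol_l)$ and its principal hypothesis
$z$ is not live.

For $(\otimes_l)$, neither component of $z$ is live, so erase both. For
$(\lol_l)$, the hypothesis $y$ of the right premise is not live, so erase it and
drop the left premise. In both cases the term equals $\seq{s}{v'}$, where $v'$
has a reduced derivation and $s$ has type $\tI$. In $\Ta$ the term $s$ equals
the one that discards its free variables one by one. So $\seq{s}{v'}$ equals a
term obtained from $v'$ by uses of $(\mathrm w)$, and its derivation is reduced.
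\end{proof}

\end{document}
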